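# Curves of minimal degree in moduli spaces of stable bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a smooth complex projective curve $C$ of genus $g$, an integer $r\ge2$ and a line bundle $\mathcal L$ of any degree $d$. Let $M$ be the moduli space of semistable bundles of rank $r$ and determinant $\mathcal L$. The degree of a curve $B\subset M$ is $-K_M\cdot B$.

Answering a question of Hwang, Sun [S1] proved for $g\ge4$ and $(r,d)=1$ that a *rational* curve through a generic point has degree at least $2r$, with equality exactly for Hecke curves. This holds for $g\ge3$ and all $d$ ([S2], [S3, Theorem 3.3]), apart from one exception to the equality statement, treated by Liu [L1]. For nonrational curves through a generic point, the bounds we know of concern elliptic curves, with $r\le3$ and $C$ general ([S3], [L2]). Here we remove the rationality assumption and also take multiplicities into account.

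**Main Theorem.** *Let $g\ge7$, with $C$, $r$, $d$ arbitrary. There is a dense Zariski open set $M^\circ\subset M$ such that every irreducible curve $B\subset M$, of any genus, through a point $W\in M^\circ$ satisfies*
$$-K_M\cdot B\ \ge\ 2r\cdot\operatorname{mult}_WB .$$
*Such a curve has degree $2r$ if and only if it is a Hecke curve. In particular, the Seshadri constant of $-K_M$ at each point of $M^\circ$ equals $2r$.*

When $r$ divides $d$, the inequality follows from generic finiteness of the theta map. This is known, for instance, for general $C$ of genus large compared with $r$ [BV]. Our bound on the genus does not depend on $r$. The inequality is false for $g=r=2$ and $d$ odd, where $M$ is covered by curves of degree $2$. We expect it for all $g\ge3$, but we do not prove it for $3\le g\le6$.

The proof in [S1] uses the splitting of bundles on $\mathbb P^1$. We use instead theta divisors that are very singular at $W$. In §1 we show that a suitable line subsheaf of $W$ produces such divisors. In §3 we glue $r$ line bundles along a cycle, obtaining bundles with enough such subsheaves that the divisors meet near $W$ in at most a curve. The stability properties needed for this come from a Euclidean algorithm, given in §2. In §4 a specialization reduces the problem to a single rational curve, to which Sun's theorem applies.

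## §1 Hecke curves and theta divisors

Write $K=K_C$, $\mu=d/r$ and $\delta(B)=-K_M\cdot B/2r$. Curves are reduced and irreducible. Tensoring by a line bundle and dualizing give isomorphisms of moduli spaces. So we let the determinant vary, and $M$ denotes the moduli space containing the bundle at hand.

A bundle $W$ is *$(1,1)$-stable* if $\deg F<\mu\operatorname{rk}F-1$ for all subbundles $0\ne F\ne W$. This is an open condition. For such a $W$, take $W^-\subset W$ with quotient $\mathbb C_p$. The bundles containing $W^-$ with quotient $\mathbb C_p$ are stable and form a projective space embedded in $M$ [NR, §5]. Its lines are the *Hecke curves*. They have $\delta=1$.

**Lemma 1.1** ([S1, Propositions 2.2 and 2.5]). *A rational curve through a $(1,1)$-stable point has $\delta\ge1$, with equality only if it is a Hecke curve.*

The cited proofs apply to any family of semistable bundles over $\mathbb P^1$ with a $(1,1)$-stable member. By the theorems of Tsen and Langton, every rational curve comes from such a family, so coprimality is not needed.

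Let $V$ be a bundle of rank $k$ and slope $\mu-g+1$. The locus $\theta_V=\{E:\operatorname{Hom}(V,E)\neq0\}$ is the zero scheme of a section of a determinant line bundle on $M$. This line bundle depends only on $k$ and has class $-\frac{k}{2r}K_M$ [DN].

Let $W$ be stable. We call $V$ a *test bundle* at $W$ if there are linearly independent maps $s_1,\dots,s_k:V\to W$ inducing a surjection
$$\operatorname{Ext}^1(V,V)\longrightarrow\operatorname{Ext}^1(V,W)^{\oplus k}.$$
The *test divisors* at $W$ are the corresponding $\theta_V$, together with those obtained by duality from test bundles at $W^\vee$. Let $\Sigma_W\subset M$ be their intersection.

A curve $B\ni W$ is *exceptional at $W$* if $\delta(B)<\operatorname{mult}_WB$, or if $\delta(B)=1$ and $B\not\cong\mathbb P^1$. By Lemma 1.1, our task is to show that there are no exceptional curves at a generic point.

**Lemma 1.2.** (a) *In a family of stable bundles $W_t$, a test bundle at $W_{t_0}$ extends to a family of test bundles, after a smooth base change covering a neighbourhood of $t_0$.*

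(b) *Every curve exceptional at $W$ lies in $\Sigma_W$.*

*Proof.* Let $S$ be a smooth versal deformation space of a test bundle $V$. Near $(V,W)$, the complex $R\operatorname{Hom}$ is represented by a square matrix $\Psi$ of size $\hom(V,W)\ge k$, which vanishes at $(V,W)$. Its derivative along $S$ is the Yoneda product. So the $k$ columns corresponding to the $s_i$ define a submersion on $S$. Their zero locus is smooth over the base of the family, and near the given point it parametrizes test bundles. This proves (a).

Suppose that $W\in B\not\subset\theta_V$. Since $\theta_V$ has equation $\det\Psi$, we get
$$k\,\delta(B)\ge\hom(V,W)\operatorname{mult}_WB\ge k\operatorname{mult}_WB.$$
If $\delta(B)=1$, then $B$ is smooth at $W$, the matrix $\Psi$ has size $k$, and $\theta_V|_B=k[W]$. In a local parameter $z$ on $B$ we have $\Psi(V,z)=z\Psi_1(z)$ with $\Psi_1(0)$ invertible.

Choose a matrix $J$ of rank one with $\operatorname{tr}(\Psi_1(0)^{-1}J)\ne0$. Choose $V'\in S$ close to $V$ with $\Psi(V',0)=\epsilon J\neq0$. Then $\det\Psi(V',z)$ vanishes to order exactly $k-1$. The quotient of the sections defining $\theta_{V'}$ and $\theta_V$ is regular on $B\setminus\{W\}$ and has a simple pole at $W$. It gives an isomorphism $B\to\mathbb P^1$. ∎

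For rational $\beta>0$, call a bundle $F$ *$\beta$-small* if $h^0(G)\le\beta\operatorname{rk}G$ for all subbundles $G\subset F$. Subsheaves and extensions of $\beta$-small bundles are $\beta$-small. We also note:

(1.1) *In a family of bundles, having a subbundle of rank $s$ with $h^0\ge h$ is a closed condition.*

Indeed, the scheme of $h$-dimensional spaces of sections is proper over the base, and having generic rank at most $s$ is a closed condition on it.

**Lemma 1.3.** *If $F$ is $\beta$-small, then for some $k\geq1$ there is a subsheaf $R\subset\mathcal O_C^{\oplus k}$ of colength $\beta k$ with $H^0(F\otimes R)=0$.*

*Proof.* Write $\beta=a/c$ with positive integers $a,c$. We first show that for $N\gg0$ general points $p_i$,
$$a\sum_{i=1}^N\dim\operatorname{ev}_{p_i}(H')\ge cN\dim H'\qquad\text{for all }H'\subset H^0(F).\tag{1.2}$$
Let $G$ be the subbundle generically spanned by $H'$, and let $s$ be its rank. The determinant of $s$ generically independent sections shows that $\sum\dim\operatorname{ev}_{p_i}(H')\ge Ns-\deg G$. Since $\deg G$ is bounded above, this gives (1.2) whenever $\dim H'<\beta s$.

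Otherwise $H'=H^0(G)$ and $h^0(G)=\beta s$. Call such subbundles *tight*. They are generically generated by their sections. By a dimension count, the intersection and the saturated sum of two tight subbundles are tight, and the sections of the sum are spanned by those of the summands.

Fix a maximal chain $0=G_0\subset\dots\subset G_q$ of tight subbundles. Then $G\subset G_q$. For each $j$, either $G\cap G_j\subset G_{j-1}$, or $H^0(G\cap G_j)$ surjects onto $H^0(G_j)/H^0(G_{j-1})$. Hence $\dim\operatorname{ev}_p(H')=s$ at every point $p$ where all the $G_j$ are globally generated. This proves (1.2).

We use the following result [GGOW, Theorem 1.4]. If a linear space $\mathcal B\subset\operatorname{Hom}(X,Y)$ satisfies $\dim\mathcal B(X')\ge\dim X'$ for all subspaces $X'\subset X$, then $\mathcal B\otimes\operatorname{End}(\mathbb C^n)$ contains an injective map for some $n$. (It is stated there for $\dim X=\dim Y$. In general, add to $X$ a summand on which all maps are allowed.)

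Take $X=H^0(F)\otimes\mathbb C^{cN}$ and $Y=\bigoplus F_{p_i}\otimes\mathbb C^a$. Let $\mathcal B$ consist of the maps $(\operatorname{ev}_{p_i}\otimes u_i)_i$ with arbitrary $u_i:\mathbb C^{cN}\to\mathbb C^a$. If $H'$ is minimal with $X'\subset H'\otimes\mathbb C^{cN}$, then $\mathcal B(X')=\bigoplus\operatorname{ev}_{p_i}(H')\otimes\mathbb C^a$. So the hypothesis follows from (1.2).

For $k=cNn$ we obtain maps $u_i:\mathbb C^k\to\mathbb C^{an}$ such that $(\operatorname{ev}_{p_i}\otimes u_i)_i$ is injective. We may take them general, hence surjective. Let $R$ be the kernel of $\mathcal O_C^{\oplus k}\to\bigoplus\mathbb C_{p_i}^{an}$. ∎

For a line bundle $A$ and $E\in M$, put
$$E_A=E^\vee\otimes A\otimes K,\qquad \beta=\chi(E_A)/r=\deg A+g-1-\mu .$$

**Proposition 1.4.** *Let $W,E\in M$ be stable, let $A\to W$ be a nonzero map, and let $A^\perp=\ker(W_A\to K)$. If $\beta>0$ and both $A^\perp$ and $E_A$ are $\beta$-small, then $E\notin\Sigma_W$.*

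*Proof.* Apply Lemma 1.3 to $E_A\oplus A^\perp$ and put $V=A\otimes R$. Its slope is $\mu-g+1$. Serre duality gives $\operatorname{Ext}^1(V,E)=0$, so $E\notin\theta_V$.

Let $s_i:V\to A\to W$ be given by the $k$ projections. The map $\operatorname{Ext}^1(V,V)\to\operatorname{Ext}^1(V,A)^{\oplus k}$ is onto because $A^{\oplus k}/V$ is torsion. The map $\operatorname{Ext}^1(V,A)\to\operatorname{Ext}^1(V,W)$ is onto because its dual has kernel $H^0(A^\perp\otimes R)=0$. So $V$ is a test bundle at $W$. ∎

**Lemma 1.5.** *Let $W_t$ be stable points parametrized by an irreducible variety $T$. Let $X_t$ be the fibres of a closed subset of the product of $T$ with the moduli space of stable bundles. Suppose that for general $t$ some curve exceptional at $W_t$ has all its stable points in $X_t$. Then this holds for every $t$.*

*Proof.* There are countably many Hilbert polynomials, and each Hilbert scheme is proper. So, given $t$, we can find a flat one-parameter family of such exceptional curves with a limit $B_0$ over $t$. Degree is preserved in the limit, the multiplicity of the cycle at the marked point does not drop, and the stable points of $B_0$ lie in $X_t$.

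Suppose that no component of $B_0$ through $W_t$ is exceptional. Summing over components gives $\delta\ge\operatorname{mult}$ for the general member $B$. If $\delta(B)=1$, the cycle of $B_0$ is a single $\mathbb P^1$ with coefficient one. Then $\chi(\mathcal O_B)=\chi(\mathcal O_{B_0})\ge1$, so $B\cong\mathbb P^1$. Thus $B$ is not exceptional, a contradiction. ∎

## §2 Chains of linear systems

Let $\mathbb K=\mathbb C(C)$. We view rational sections of a line bundle as elements of $\mathbb K$, using any rational trivialization.

A *chain* of length $n$ consists of finite-dimensional $\mathbb C$-subspaces $H_1,\dots,H_n\subset\mathbb K$ and linear forms $\lambda_j,\rho_j$ on $H_j$. We require that $\lambda_1=0$ and $\rho_n=0$, and that on each $H_j$ the remaining forms be linearly independent. Put
$$H=\{t\in\textstyle\bigoplus H_j:\ \rho_j(t_j)=\lambda_{j+1}(t_{j+1})\text{ for }j<n\}\subset\mathbb K^n.$$
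The *pieces* at $j$ are $H_j$, $\ker\lambda_j$, $\ker\rho_j$ and $\ker\lambda_j\cap\ker\rho_j$. Independence of the forms gives:

(2.1) *Each element of $\ker\rho_j$ is the $j$-th coordinate of an element of $H$ supported in $\{j-1,j\}$. The same holds for $\ker\lambda_j$ and $\{j,j+1\}$.*

The chain has *slope* $\beta\in\frac1n\mathbb Z$ if, for all $j$,
$$\dim\ker\rho_j=b_j:=\lfloor j\beta\rfloor-\lfloor(j-1)\beta\rfloor .$$
In that case the *defect* of a $\mathbb K$-subspace $G\subset\mathbb K^n$ is
$$\operatorname{df}(G)=\beta\dim_{\mathbb K}G-\dim_{\mathbb C}(H\cap G)\in\tfrac1n\mathbb Z.$$

Let $\mathbb K^S$ be the coordinate subspace spanned by the basis vectors $e_i$, $i\in S$. Its defect is the sum of the defects of the maximal intervals of $S$. For an interval $I$, the dimension of $H\cap\mathbb K^I$ is $\sum_Ib_j$ if $1\in I$, and $\sum_Ib_j-1$ otherwise. So $\operatorname{df}(\mathbb K^I)\ge0$, with strict inequality if $1\notin I$.

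**Lemma 2.1.** *Assume either that $\beta\ge3$ and $\operatorname{df}(\mathbb K^S)<1$, or that $\beta\ge4$. Let $\phi$ be a nonzero $\mathbb K$-linear form on $\mathbb K^S$. Then there are $i\in S$ with $f=\phi(e_i)\ne0$ and a piece $P$ at $i$ with $\dim P\ge3$ such that $fP\subset\phi(H\cap\mathbb K^S)$.*

*Proof.* Take a maximal interval $I\subset S$ on which $\phi\ne0$. It contains an index $v$ with $\dim(\ker\lambda_v\cap\ker\rho_v)\ge3$. Indeed, if $1\in I$ take $v=1$. Otherwise either hypothesis gives $\sum_Ib_j>3|I|$, and we take $v$ with $b_v\ge4$.

Let $i\in I$ be nearest to $v$ with $\phi(e_i)\neq0$. By (2.1), we can take $P=\ker\rho_i$ if $i>v$, $P=\ker\lambda_i$ if $i<v$, and their intersection if $i=v$. ∎

A *multiple* of a piece $P$ is a space $fP$ with $f\in\mathbb K^*$. Consider the following conditions, each imposed for all $j<n$.

* **(A)** $H_j$ contains no multiple of $\ker\rho_{j+1}$.
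* **(B)** Among the pieces of dimension at least $3$ at indices greater than $j$, none has a multiple in $H_j$. Moreover, for any $u\in\mathbb K$, the space $H_j+\mathbb Cu$ contains neither a multiple of such a piece of dimension at least $4$, nor multiples of two such pieces at different indices.

For $\beta\ge3$, (B) implies (A). The induction below uses the numerical decomposition that underlies the construction of lines in $M$ (see [S3, §3]).

**Lemma 2.2.** (a) *If $\beta\in\mathbb Z$ or* (A) *holds, then $\operatorname{df}(G)\ge0$ for all $G$.*

(b) *If $\beta\ge3$ and* (B) *holds, then every $G$ with $\operatorname{df}(G)<1$ is a coordinate subspace. If moreover $\beta\ge4$, so is every $G$ with $\operatorname{df}(G)=1$.*

*Proof.* We use induction on $n$, the case $n=1$ being clear. Choose $0<q<n$ minimizing the fractional part $\epsilon$ of $q\beta$. Then $\epsilon$ is $0$ or $1/n$. By minimality, $(H_1,\dots,H_{q-1},\ker\rho_q)$ and $(H_{q+1},\dots,H_n)$ are chains of slopes $\beta-\epsilon/q$ and $\beta+\epsilon/(n-q)$. These slopes are at least $\lfloor\beta\rfloor$, and both chains inherit the hypotheses. Their spaces fit into an exact sequence $0\to H'\to H\to H''\to0$.

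Let $G'=G\cap\mathbb K^q$, and let $G''$ be the image of $G$ in $\mathbb K^{n-q}$. Write $\operatorname{df}'$ and $\operatorname{df}''$ for their defects in the two chains. Let $\kappa$ be the codimension of the image of $H\cap G$ in $H''\cap G''$. Then
$$\operatorname{df}(G)=\operatorname{df}'+\operatorname{df}''+\kappa+\epsilon\Big(\frac{\dim G'}q-\frac{\dim G''}{n-q}\Big).\tag{2.2}$$

(a) If $\operatorname{df}(G)\le-1/n$, then (2.2) forces $\epsilon=1/n$, $G'=0$, $G''=\mathbb K^{n-q}$ and $\kappa=0$. So $G$ is the graph of a linear map, and all of $H''$ lifts to $H\cap G$. For $t\in\ker\rho_{q+1}$, the lift of $te_{q+1}$ has $q$-th coordinate $ft\in H_q$, with $f$ independent of $t$. Since $\rho_q(ft)=\lambda_{q+1}(t)$, we have $f\ne0$. This contradicts (A).

(b) If $\operatorname{df}(G)\le1-1/n$, then (2.2) leaves two possibilities:

* $\operatorname{df}'+\operatorname{df}''<1$ and $\kappa=0$;
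* $\epsilon=1/n$, $G'=0$, $G''=\mathbb K^{n-q}$ and $\kappa=1$.

If $\operatorname{df}(G)=1$, then $\operatorname{df}'+\operatorname{df}''+\kappa\le1+1/n$. The two defects have denominators less than $n$. So each is at most $1$, we have $\kappa\le1$, and $\kappa=1$ forces $\operatorname{df}''=0$.

In all cases, induction gives $G'=\mathbb K^{S'}$ and $G''=\mathbb K^{S''}$. Thus $G/G'$ is the graph of linear forms $\phi_j$ on $\mathbb K^{S''}$, indexed by $j\le q$, $j\notin S'$. Each $\phi_j$ maps a subspace of codimension $\kappa$ of $H''\cap G''$ into $H_j$. We must show that $\phi_j=0$. For $\kappa=0$ this follows from Lemma 2.1 and (B).

Let $\kappa=1$. Then $\operatorname{df}''=0$, so $S''=[q+1,l]$ for some $l$. Also $b_l\ge4$, since either $\beta\ge4$, or $l=n$ and $b_n=\lceil\beta\rceil>3$. Put $\bar H_i=H_i$ for $i<l$, and $\bar H_l=\ker\rho_l$. These pieces have dimension at least $4$.

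Suppose $\phi_j\ne0$, and let $i\le i'$ be the first and last indices on which it is nonzero. The space $\phi_j(H''\cap G'')$ lies in some $H_j+\mathbb Cu$. If $i=i'$, it contains a multiple of $\bar H_i$. If $i<i'$, then by (2.1) it contains multiples of $\ker\rho_i$ and of $\bar H_{i'}\cap\ker\lambda_{i'}$. Both cases contradict (B). ∎

## §3 Bundles glued along a cycle

From now on $g\ge7$. Recall that a general line bundle with $\chi\ge2$ is base point free.

**Lemma 3.1.** *Let $\Delta$ be an integral combination of general points, of degree at most $g-1$. Then $h^0(\Delta)$ is $1$ if $\Delta\ge0$, and $0$ otherwise. If $q_1,q_2$ are further general points, then $h^0(\Delta-q_1-q_2+p)=0$ for every $p\in C$.*

*Proof.* In characteristic zero, a general point taken with multiplicity imposes the expected number of conditions on any linear system. This gives the first claim. If $h^0(\Delta)=0$, each $|\Delta+p|$ has at most one member. If $h^0(\Delta)=1$, then $h^1(\Delta)>0$, so $|\Delta+p|$ is a single divisor except for finitely many $p$, where it is a pencil. So all these divisors form a family of dimension at most one, and none of them contains a general $q_1+q_2$. ∎

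Take indices modulo $r$. Let $a_j$ be integers with $\sum(a_j+2)=d$ and
$$\Big|\sum_{j\in I}(a_j+2)-\mu|I|\Big|<1\quad\text{for every cyclic interval }I.\tag{3.1}$$
One such sequence is
$$a_j=\lfloor j\mu\rfloor-\lfloor(j-1)\mu\rfloor-2.\tag{3.2}$$
Choose line bundles $L_j$ of degree $a_j$ and $2r$ distinct points $x_j,y_j$. Put $D_j=x_j+y_j$ and $M_j=L_j(D_{j-1}+D_j)$. For each $p\in D_j$ choose a line $\ell_p$ in the fibre $(M_j\oplus M_{j+1})_p$. These data define the *cycle bundle*
$$W=\{w\in\textstyle\bigoplus M_j:\ (w_j,w_{j+1})(p)\in\ell_p\text{ for all }j\text{ and }p\in D_j\}.$$
It has degree $d$ and contains $\bigoplus L_j$. Its dual is a cycle bundle with $M_j^{-1}$ in place of $L_j$. For a line bundle $A$ we have
$$W_A=\{t\in\textstyle\bigoplus N_j:\ (t_j,t_{j+1})(p)\perp\ell_p\},\qquad N_j=L_j^{-1}\otimes A\otimes K.$$
We say that $p$ is *assigned to* $i$ if $\ell_p$ is the fibre of $M_i$. The condition on $t$ at $p$ then reads $t_i(p)=0$.

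**The standard assignment.** Let $\beta=\chi(W_A)/r$ and $b=\lfloor\beta\rfloor$, and define $b_j$ as in §2. Put $n_j=\chi(N_j)=\beta+\mu-a_j$. By (3.1), $n_j\le b+3$ and
$$\sum_{i=1}^j(n_i-2)=\lfloor j\beta\rfloor+\epsilon_j,\qquad\epsilon_j\in\{0,1\}.$$
For $1\le j<r$, assign $y_j$ to $j$ if $\epsilon_j=1$, and to $j+1$ otherwise. Let $Y_j$ be the sum of the points so assigned to $j$. Then
$$\begin{gathered}\chi(N_j(-Y_j-x_j))=b_j\quad(1<j<r),\\ \chi(N_1(-Y_1-x_1))=b_1+1,\qquad\chi(N_r(-Y_r))=b_r+1.\end{gathered}\tag{3.3}$$
In the chains below, $\rho_j$ and $\lambda_{j+1}$ are the evaluations at $x_j$, scaled according to $\ell_{x_j}$.

**Limits of subbundles.** Let $\mathcal W\subset\bigoplus\mathcal N_j$ be a one-parameter family of bundles of the above kind, where the $\mathcal N_j$ are families of line bundles. Suppose that the general member has a subbundle with $h$ independent sections. After a finite base change and localization, these subbundles form a saturated subsheaf $\mathcal G\subset\mathcal W$. Its special fibre gives a subspace $G_0\subset\mathbb K^r$ of the same rank. The sections specialize to an $h$-dimensional space $U\subset H^0(\mathcal W|_0)\cap G_0$.

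(3.4) *If $G_0=\mathbb K^S$ but the general fibre of $\mathcal G$ is not a coordinate subbundle, then there are $j\notin S$ and a nonzero linear form $\phi$ on $\mathbb K^S$ with $\phi(U)\subset H^0(\mathcal N_j|_0)$.*

To obtain $\phi$, divide a nonzero projection $\mathcal G\to\mathcal N_j$, $j\notin S$, by the highest possible power of the parameter.

**Proposition 3.2.** *Let the data be general and let $A$ be one of the $L_j$. Then every proper subbundle of $W_A$ is $\beta$-small.*

*Proof.* Renumber so that $A=L_1$. Then $N_1=K$, and $N_2,\dots,N_r$ are general and independent of each other and of the points. By (3.1), $\beta>g-4$, so $b\ge3$.

*Coordinate subbundles.* Let $G\subset W_A$ be the coordinate subbundle on a nonempty proper subset $S$. Each maximal cyclic interval $I\subset S$ contributes $\sum_I(n_j-2)-2<\beta|I|-1$ to $\chi(G)$. Also $G\supset\bigoplus_SM_j^{-1}\otimes L_1\otimes K$, so $h^1(G)\le\sum_S\hom(L_1,M_j)\le1$. Hence $h^0(G)<\beta|S|$.

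*A chain.* Degenerate the lines to the standard assignment, and also assign $y_r$ to $1$ and $x_r$ to $r$. Let $\widetilde H$ be the space of sections of the limit of $W_A$. Its first coordinate lies in $H^0(K(-Y_1-y_r))$. By (3.3), the kernel of $\rho_1$ on this space,
$$P_1=H^0(K(-Y_1-y_r-x_1)),$$
has dimension $b+1$. Restrict the first coordinate to a hyperplane $H_1\ne P_1$. By (3.3), the resulting hyperplane $H\subset\widetilde H$ is the space of a chain of slope $\beta$.

We check (B). A piece of dimension $h\ge3$ at $i\ge2$ is $H^0(\mathcal P)$, where $\mathcal P$ is a general line bundle with $\chi(\mathcal P)=h\ge b-1$. For $j\ne i$, the line bundle $N_j\otimes\mathcal P^{-1}$ is general of degree at most $4$. Since $g>6$,
$$\operatorname{Hom}(\mathcal P,N_j(p))=0\quad\text{for all }p\in C.\tag{3.5}$$
As $\mathcal P$ is base point free, this gives the first part of (B).

Suppose that $fH^0(\mathcal P)\subset H^0(N_j)+\mathbb Cu$, and let $Q$ be the polar divisor of $u$ as a section of $N_j$. By (3.5), $\deg Q\ge2$ and some element of $fH^0(\mathcal P)$ has polar divisor $Q$. So $f:\mathcal P\to N_j(Q)$ is an isomorphism along $Q$, and a hyperplane of $H^0(\mathcal P)$ vanishes on $Q$. Hence $K\otimes\mathcal P^{-1}(Q')$ is effective for every $Q'\le Q$ of degree $2$.

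For fixed $Q'$ this is a condition of codimension at least $h-1$ on $\mathcal P$, while $Q'$ has only two parameters. So it cannot hold for a general $\mathcal P$ with $h\ge4$. Nor can it hold, with the same $Q'$, for two independent general $\mathcal P$ with $h\ge3$. This proves (B).

*Conclusion.* Suppose that the general member of our degeneration has a subbundle of rank $s<r$ with $h>\beta s$ sections. It is not a coordinate subbundle. Its limit satisfies $\dim(H\cap G_0)\ge h-1$, so $\operatorname{df}(G_0)<1$. By Lemma 2.2, $G_0=\mathbb K^S$ and $\dim(H\cap G_0)<h$. Thus $U=\widetilde H\cap\mathbb K^S$.

Take $j$ and $\phi$ as in (3.4). The index $i$ provided by Lemma 2.1 must be $1$, by (3.5). Hence $j\ne1$, and $H^0(N_j)$ contains a multiple of $P_1$. By Clifford's theorem, $P_1$ generates a subsheaf $\mathcal P_1\subset K$ of degree at least $2b$. Then $N_j\otimes\mathcal P_1^{-1}$ is effective. But it is general of degree at most $g+2-b\le g-1$, a contradiction. The proposition now follows from (1.1). ∎

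We next need a more special family. After tensoring and possibly dualizing, we assume from now on that
$$11/2\le\mu\le6,$$
and we use the sequence (3.2). Thus $a_j\in\{3,4\}$.

Take $L_j=\mathcal O(Z_j)$, where $Z_j$ is a sum of $a_j$ further general points. At $p\in D_j$, the inclusions of $\mathcal O(D_j)$ in $M_j$ and $M_{j+1}$ identify the two fibres. So a line $\ell_p$ that is not an axis is spanned by $(\sigma_p,1)$ for some $\sigma_p\in\mathbb C^*$. Call the data *special* if $\sigma_{x_j}=\sigma_{y_j}=:\tau_j$ for all $j$.

For special data, $\ell_p$ is the image at $p$ of $(\tau_j,1):\mathcal O(D_j)\to M_j\oplus M_{j+1}$, and this map factors through $W$. If a point of $Z_j$ tends to $y_j$, then $y_j$ becomes assigned to $j+1$. If a point of $Z_{j+1}$ tends to $y_j$, it becomes assigned to $j$.

**Proposition 3.3.** *For general special data, $W$ is $(1,1)$-stable.*

*Proof.* A proper cyclic interval $I$ contributes $\sum_I(a_j+2)-2<\mu|I|-1$ to the degree of a coordinate subbundle. So coordinate subbundles satisfy the required inequality.

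Let $\tau_r\to0$, and let a point of $Z_j$ tend to $y_j$ for each $1\le j<r$. The conditions at $y_j$ and at $D_r$ become $w_j(y_j)=0$ and $w_r|_{D_r}=0$. Fix a line bundle $N$ of large degree. By (3.2), the sections of the limit of $W\otimes N$ form the space $H$ of a chain of slope $\beta=\mu+\deg N+1-g\ge4$.

A piece at $i$ is $H^0(N(P))$, where $P\ge Z_i$ is a divisor of degree at least $a_i+1$. Two points $q_1,q_2$ of $Z_i$ have not moved. For $j\neq i$, the divisor $Z_j+D_{j-1}+D_j-P+q_1+q_2$ does not involve them and has degree at most $6$. By Lemma 3.1, $\operatorname{Hom}(\mathcal O(P-p),M_j)=0$ for all $p$. Since $N(P)$ is very ample, a hyperplane in $H^0(N(P))$ has base divisor of degree at most one. Therefore
$$\text{no multiple of a piece at }i\text{ lies in }H^0(M_j\otimes N)+\mathbb Cu\qquad(i\ne j,\ u\in\mathbb K).\tag{3.6}$$
In particular, (B) holds.

Suppose that the general member has a proper subbundle $F$ of rank $s$ with $\deg F\ge\mu s-1$. Then $h^0(F\otimes N)\ge\beta s-1$. By Lemma 2.2, the limit is some $\mathbb K^S$, and $U$ has codimension at most one in $H\cap\mathbb K^S$. Now (3.4) and Lemma 2.1 contradict (3.6). ∎

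**Proposition 3.4.** *Exclude the case where $r=2$, $d$ is odd and $C$ is hyperelliptic. Let $W$ be given by general special data. Let $E$ be a cycle bundle obtained by a sufficiently small change of the $\sigma_p$. If $\sigma_{x_j}\ne\sigma_{y_j}$ in $E$ for some $j$, then $E\notin\Sigma_W$.*

*Proof.* Renumber so that $j=r$, and take $A=\mathcal O(D_r)\to W$. Then $N_j=K(D_r-Z_j)$ and $\beta=g+1-\mu\ge g-5\ge2$. The fractional part of $\beta$ is at most $1/2$. Let $W_A^\circ\subset W_A$ be the subsheaf where the differentials $t_1,t_r$ have no poles on $D_r$. We first show that $W_A^\circ$ is $\beta$-small.

Move points of the $Z_j$ so as to reach the standard assignment. Each $Z_j$ keeps a point $z_j$ that has not moved. By Lemma 3.1 and (3.3), the sections of the limit of $W_A^\circ$ form the space of a chain of slope $\beta$, with
$$H_j=H^0(K(D_r-Z_j-Y_j))\quad(1<j<r),\qquad H_j=H^0(K(-Z_j-Y_j))\quad(j=1,r).$$
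By Lemma 3.1 with $q_1+q_2=D_r$, the pieces of dimension at least $2$ at indices $1<j<r$ are base point free. In view of Lemma 2.2(a) and (1.1), it suffices to check (A) when $\beta\notin\mathbb Z$.

Let $j+1<r$. A multiple of $\ker\rho_{j+1}$ in $H_j$ would give a nonzero section of $\mathcal O(Z_{j+1}+Y_{j+1}+x_{j+1}-Z_j-Y_j)$. There is none, by Lemma 3.1, since $z_j$ has negative coefficient.

Let $j+1=r$. Our condition on the fractional part gives $b_{r-1}=b$ and $b_r=b+1$. So $H_{r-1}$ and $H_r$ both have dimension $b+1$, and a failure of (A) means that they have the same moving part.

* For $r\ge3$ this is impossible, since the moving parts have degrees $g+b$ and at most $g+b-1$ respectively.
* For $r=2$ the curve $C$ is not hyperelliptic. Both systems are then base point free, by the general position theorem for the canonical curve. This would force $Z_1+Y_1\sim Z_2+Y_2$, contrary to Lemma 3.1.

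Thus $W_A^\circ$ is $\beta$-small, and so is $E_A^\circ$ by (1.1). A global section $t$ of $E_A$ satisfies
$$\sigma_p\operatorname{res}_pt_r+\operatorname{res}_pt_1=0\qquad(p=x_r,y_r).$$
Since $\sigma_{x_r}\ne\sigma_{y_r}$, the residue theorem forces all four residues to vanish. Hence $H^0(E_A)=H^0(E_A^\circ)$, and $E_A$ is $\beta$-small.

Finally, $A^\perp\subset W_A$ is defined by $\tau_rt_r+t_1=0$. So $t\mapsto t_1$ maps it to $K(D_r-Z_1-Z_r)$, with kernel contained in $W_A^\circ$. This line bundle has $h^0=\max(0,g+1-a_1-a_r)\le g-5\le\beta$. So $A^\perp$ is $\beta$-small, and Proposition 1.4 applies. ∎

## §4 Proof of the Main Theorem

Let $T$ be the irreducible variety of data $t=(L_j,x_j,y_j,\ell_p)$ such that no $\ell_p$ is an axis, $W_t$ is stable, and $\hom(L_i,M_j)$ is $1$ for $i=j$ and $0$ otherwise. By Lemma 3.1 and Proposition 3.3, it contains the general special data. Put
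$$X_t=\{E\text{ stable}:\ \operatorname{Hom}(L_j,E)\ne0\ne\operatorname{Hom}(E,M_j)\text{ for all }j\}.$$
We say that a curve lies in $X_t$ if its stable points do.

**Lemma 4.1.** *Along any branch at $W_t$ of a curve in $X_t$, the bundles are cycle bundles obtained from $t$ by continuously moving the lines $\ell_p$.*

*Proof.* The spaces $\operatorname{Hom}(L_j,W_t)$ and $\operatorname{Hom}(W_t,M_j)$ have dimension one. So their generators extend along the branch and give maps $\bigoplus L_j\to E\to\bigoplus M_j$. By the definition of $T$, the composite is diagonal, and after rescaling it is the natural inclusion. Thus $E/\bigoplus L_j$ is a flat deformation of $\bigoplus_p\ell_p$ inside $\bigoplus M_j/L_j=\bigoplus_p\mathbb C_p^2$. ∎

**Proposition 4.2.** *Exclude the same case as in Proposition 3.4.*

(a) *For general $t\in T$, every curve in $\Sigma_{W_t}$ through $W_t$ lies in $X_t$.*

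(b) *For general special $t$, there is at most one curve through $W_t$ in $\Sigma_{W_t}\cap X_t$, and it is not exceptional.*

*Proof.* (a) Let $E$ be a general point of such a curve. Suppose that $\operatorname{Hom}(A,E)=0$ for $A=L_j$. Then $h^0(E_A)=r\beta$. By Proposition 3.2 and (1.1), the proper subbundles of $E_A$ are $\beta$-small, so $E_A$ is $\beta$-small. The bundle $A^\perp$ is $\beta$-small by Proposition 3.2. This contradicts Proposition 1.4. The same argument for the dual cycle bundle gives $\operatorname{Hom}(E,M_j)\ne0$.

(b) By Lemma 4.1 and Proposition 3.4, a branch of such a curve consists of special cycle bundles in which only the $\tau_j$ vary. Rescaling the summands shows that these bundles depend only on $\prod\tau_j$. So the curve is the rational curve traced out by this parameter. Since the parameter of $W_t$ is general, $W_t$ is a smooth point of it. By Proposition 3.3 and Lemma 1.1, the curve is not exceptional. ∎

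**Theorem 4.3.** *Let $g\ge7$. For all $W$ in a dense Zariski open subset of $M$, every curve $B\ni W$ satisfies $-K_M\cdot B\ge2r\operatorname{mult}_WB$. It has degree $2r$ if and only if it is a Hecke curve.*

*Proof.* A generic $W$ is $(1,1)$-stable, by Proposition 3.3. By Lemma 1.1, it is enough to show that there are no exceptional curves at a generic $W$. Assume first that we are not in the excluded case.

*Some stable point has no exceptional curve.* Otherwise, by Lemma 1.2(b) and Proposition 4.2(a), a general $W_t$ has an exceptional curve in $X_t$. By Lemma 1.5 the same holds for general special $t$. This contradicts Lemma 1.2(b) and Proposition 4.2(b).

*Exceptional curves at generic points have bounded degree.* Each $\Sigma_W$ is the intersection of finitely many test divisors, and these deform by Lemma 1.2(a). So the local dimension of $\Sigma_{W_t}\cap X_t$ at $W_t$ is upper semicontinuous in $t$. By Proposition 4.2(b), it is at most one for general $t\in T$. By Proposition 4.2(a), $\Sigma_{W_t}$ itself then has dimension at most one at $W_t$.

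Deform the test divisors once more. At every point $W$ of a dense open set $M'\subset M$, a fixed number of test divisors of fixed classes meet in dimension at most one at $W$. A curve exceptional at $W$ is a component of this intersection, so its degree is bounded by Bézout's theorem.

It follows that the points of $M'$ having an exceptional curve form a constructible set. If this set were dense, Lemma 1.5 would give an exceptional curve at every stable point, which we have ruled out. So the complement of its closure in $M'$ is a dense open set without exceptional curves.

There remains the case where $r=2$, $d$ is odd and $C$ is hyperelliptic. Here we follow the method of Ito and Miura [IM]. By [DR], $M$ is the variety of $(g-2)$-planes in a smooth intersection of two quadrics in $\mathbb P^{2g+1}$. In the Plücker embedding, adjunction gives $-K_M=\mathcal O(2)$.

A subspace with Plücker vector $\omega$ is isotropic for a quadratic form $q$ exactly when $q(\iota_\alpha\omega)=0$ for all $(g-2)$-covectors $\alpha$. So $M$ is cut out, as a set, by quadrics in Plücker space. Their tangent hyperplanes at $W$ vanish on $M$ to order at least two at $W$. A second common zero of these hyperplanes on $M$ would give a line in $M$ through $W$. For $(1,1)$-stable $W$, Lemma 1.1 excludes this.

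Hence every curve $B\ni W$ has Plücker degree at least $2\operatorname{mult}_WB$, that is, $\delta(B)\ge\operatorname{mult}_WB$. If $\delta(B)=1$, then $B$ is a smooth conic. So no curve is exceptional at $W$. ∎

## References

[BV] S. Brivio and A. Verra, *Plücker forms and the theta map*, Amer. J. Math. 134 (2012), 1247–1273.

[DN] J.-M. Drezet and M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989), 53–94.

[DR] U. V. Desale and S. Ramanan, *Classification of vector bundles of rank 2 on hyperelliptic curves*, Invent. Math. 38 (1976), 161–185.

[GGOW] A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, *Operator scaling: theory and applications*, arXiv:1511.03730.

[IM] A. Ito and M. Miura, *Seshadri constants and degrees of defining polynomials*, arXiv:1301.7633.

[L1] M. Liu, *Remarks on minimal rational curves on moduli spaces of stable bundles*, C. R. Math. Acad. Sci. Paris 354 (2016), 1013–1017.

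[L2] M. Liu, *Elliptic curves in moduli space of stable bundles of rank 3*, arXiv:1212.1768.

[NR] M. S. Narasimhan and S. Ramanan, *Geometry of Hecke cycles I*, in: C. P. Ramanujam – a tribute, Springer, 1978, 291–345.

[S1] X. Sun, *Minimal rational curves in moduli spaces of stable bundles*, arXiv:math/0310066.

[S2] X. Sun, *Minimal rational curves on moduli spaces of stable bundles*, Math. Ann. 331 (2005), 925–937.

[S3] X. Sun, *Elliptic curves in moduli space of stable bundles*, arXiv:1011.4482.
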